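\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem*{Convention}{Convention}
\numberwithin{equation}{section}
\newcommand{\ov}{\overline}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\begin{frontmatter}
\title{Augmentation and obstacle indices for global rigidity in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is globally rigid if the edge lengths of a generic realization in the plane determine that realization up to congruence. The augmentation index $\delta(G)$ is the least number of edges whose addition makes $G$ globally rigid. Kir\'aly and Mih\'alyk\'o determined it for rigid graphs. We determine it for all graphs. We introduce the obstacle index $\Delta(G)$, the largest total demand of a family of disjoint vertex sets, each of which certifies that $G$ is not globally rigid. If $G$ has at least four vertices and is not globally rigid, then
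$\delta(G)=\max\{d(G)+1,\lceil \Delta(G)/2\rceil,\beta(G)-1\}$,
where $d(G)$ is the number of degrees of freedom of $G$, and $\beta(G)$ is the largest number of components left by deleting two vertices. An optimal augmentation can be found in deterministic polynomial time. Minimal obstacles also yield an exact randomized polynomial-time algorithm for the problem of Fekete and Jord\'an of making a network uniquely localizable with the fewest anchors.
\end{abstract}
\end{frontmatter}

\section{Introduction and presentation of results}

Graphs are finite and simple. Let $G=(V,E)$ be a graph and let $X\subseteq V$. We write $\ov X$ for $V\setminus X$, $K(X)$ for the set of pairs of vertices of $X$, and $N(X)$ for the set of vertices of $\ov X$ with a neighbour in $X$. The set of edges with both ends in $X$ is $E[X]$, and the set of edges with at least one end in $X$ is $E(X)$. For a set $F$ of pairs, $V(F)$ is the union of these pairs and $G+F=(V,E\cup F)$. We allow $F$ to meet $E$.

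A \emph{realization} of $G$ is a map $V\to\mathbb R^2$. It is \emph{generic} if its coordinates are algebraically independent over $\mathbb Q$. The graph $G$ is \emph{globally rigid} if every realization with the same edge lengths as a generic one is congruent to it. The \emph{rigidity matroid} on $K(V)$ is represented by the gradients of the squared lengths of the pairs at a generic realization. Its rank function is denoted by $r$. When $|V|\geq 2$, the number of \emph{degrees of freedom} of $G$ is $d(G)=2|V|-3-r(E)$, and $G$ is \emph{rigid} if $d(G)=0$. The \emph{$M$-components} of $G$ are the connected components of the restriction of this matroid to $E$. The graph $G$ is \emph{$M$-connected} if it has exactly one $M$-component and no isolated vertex. The following characterization is due to Jackson and Jord\'an, building on work of Hendrickson and Connelly.

\begin{thm}[\cite{Con,Hen,JJ}]\label{JJ}
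A graph with at least four vertices is globally rigid if and only if it is $3$-connected and $M$-connected.
\end{thm}

\begin{Convention}
From now on, $G=(V,E)$ has $n\geq4$ vertices, and $d$ stands for $d(G)$.
\end{Convention}

The \emph{augmentation index} $\delta(G)$ is the least size of a set $F$ such that $G+F$ is globally rigid. In network localization, it counts the distances that remain to be measured. Kir\'aly and Mih\'alyk\'o \cite{KM} obtained a min-max formula and a polynomial-time algorithm when $G$ is rigid. Jord\'an and Vill\'anyi \cite{JV2} gave a second solution for rigid graphs, and a $5$-approximation for the weighted version, which is NP-hard. Making a rigid graph redundantly rigid with the fewest edges is also NP-hard \cite{GT}. For an arbitrary graph, one can add $d$ edges to reach rigidity and then apply \cite{KM}, but this only gives a $2$-approximation. To our knowledge, neither a formula for $\delta(G)$ nor its complexity was known without the assumption of rigidity. The purpose of this paper is to settle both questions.

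We follow the method by which Belkhechine and Ben Salha \cite{BB} computed the number of arc reversals needed to make a tournament indecomposable. They count disjoint sets, the co-modules, that every solution must touch. One reversal touches at most two of them, and they use minimal co-modules to find a reversal that lowers the count by exactly two. Here the co-modules are replaced by the following sets, which may have to be touched several times.

For $X\subseteq V$, put
\[
p(X)=2|X|+1-r(E(X)).
\]
The set $X$ is \emph{proper} if $X\neq\varnothing$ and $|\ov X|\geq2$. It is \emph{deficient} if it is proper and $p(X)\geq1$. It is a \emph{fragment} if $X\neq\varnothing$, $|N(X)|\leq2$ and $|\ov X|\geq3$. An \emph{obstacle} is a deficient set or a fragment, and its \emph{demand} is $q(X)=\max\{p(X),1\}$. For example, a vertex of degree $k\leq2$ forms an obstacle of demand $3-k$. The \emph{obstacle index} $\Delta(G)$ is the largest total demand of a family of pairwise disjoint obstacles. Finally, $c(H)$ denotes the number of connected components of a graph $H$, and $\beta(G)$ is the maximum of $c(G-S)$ over the two-element sets $S\subseteq V$.

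Suppose that $G+F$ is globally rigid and that $G$ is not. Then $G+F$ has no obstacle (see Lemma~\ref{cover}). So every obstacle $X$ of $G$ meets at least $q(X)$ pairs of $F$, whence $2|F|\geq\Delta(G)$. Since $G+F$ stays rigid after deleting any edge, $|F|\geq d+1$. Since it is $3$-connected, $|F|\geq\beta(G)-1$. Thus
\begin{equation}\label{lower}
\delta(G)\geq\max\left\{d+1,\ \left\lceil \Delta(G)/2\right\rceil,\ \beta(G)-1\right\}.
\end{equation}
Our main result is that this bound is always attained.

\begin{thm}\label{main}
If $G$ is not globally rigid, then
\[
\delta(G)=\max\left\{d(G)+1,\ \left\lceil \frac{\Delta(G)}{2}\right\rceil,\ \beta(G)-1\right\}.
\]
Moreover, an optimal set of new edges can be found in deterministic polynomial time.
\end{thm}

A globally rigid graph on $n\geq 4$ vertices has at least $2n-2$ edges. Theorem~\ref{main} immediately describes the independent graphs that can be completed to this extreme size.

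\begin{cor}
Suppose $r(E)=|E|$. Then $G$ is a spanning subgraph of a globally rigid graph with $2n-2$ edges if and only if $\Delta(G)\leq2d+2$ and $\beta(G)\leq d+2$.
\end{cor}

Obstacles also answer a related question. An \emph{anchor set} of $G$ is a set $P\subseteq V$ such that $|P|\geq3$ and $G+K(P)$ is globally rigid. Fekete and Jord\'an \cite{FJ} studied the problem of finding a smallest anchor set and gave a $3$-approximation. An exact algorithm for rigid graphs is given in \cite{KM}.

\begin{thm}\label{anchors}
There is a randomized polynomial-time algorithm which, for every graph $G$, returns an anchor set that is of minimum size with probability at least $1/2$.
\end{thm}

Randomness is used only to represent a matroid. We do not obtain a deterministic algorithm for this second problem.

Theorem~\ref{main} rests on three propositions. A \emph{weighting} is a map $m\colon V\to\{0,1,2,\dots\}$, and $m(X)=\sum_{v\in X}m(v)$ is the \emph{weight} of $X$. A weighting is \emph{admissible} if $m(X)\geq q(X)$ for every obstacle $X$. It is \emph{minimal} if none of its values can be lowered without losing admissibility.

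\begin{prop}\label{P1}
Every minimal admissible weighting $m$ satisfies $\Delta(G)\leq m(V)\leq\max\{\Delta(G),2d+2\}$.
\end{prop}

\begin{prop}\label{P2}
Let $t\geq d+1$ be an integer. If $G$ has an admissible weighting with $m(V)\leq2t$, then there is a set $F$ of at most $t$ pairs such that $G+F$ is $M$-connected and $V(F)$ meets every fragment of $G$.
\end{prop}

\begin{prop}\label{P3}
Suppose that $G+F$ is $M$-connected, that $V(F)$ meets every fragment of $G+F$, and that $|F|\geq\beta(G)-1$. Then $G+F'$ is globally rigid for some $F'$ with $|F'|=|F|$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $t$ be the right-hand side of (\ref{lower}), and let $m$ be a minimal admissible weighting. By Proposition~\ref{P1},
\[
t=\max\{d+1,\lceil m(V)/2\rceil,\beta(G)-1\}.
\]
Take $F$ from Proposition~\ref{P2} and add arbitrary pairs until $|F|=t$. Fragments of $G+F$ are fragments of $G$, so Proposition~\ref{P3} gives $\delta(G)\leq t$. The running time is examined in Subsection~\ref{algo}.
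\end{proof}

Several ingredients come from earlier work. Formulas with a halved packing term go back to connectivity augmentation \cite{ET,WN}, where exchanges of added edges are also a familiar tool. The use of minimal weightings is Frank's \cite{Frank}. Counts like $p$ and the covers of Lemma~\ref{cover} are taken from \cite{FJ,LY}. In a rigid graph, deficient sets correspond to the co-tight sets of \cite{KM}. The main result of \cite{KM} is not used, so the rigid case is reproved along the way.

Section~\ref{S2} collects the properties of rigid sets and obstacles, and Section~\ref{S3} those of minimal weightings. Section~\ref{S4} shows how one edge saves two units of weight. The three propositions are proved in Section~\ref{S5}, and Theorem~\ref{anchors} in Section~\ref{S6}.

\section{Rigid sets and obstacles}\label{S2}

A nonempty set $B$ of pairs is \emph{rigid} if the graph $(V(B),B)$ is. Its closure in the rigidity matroid is $\cl(B)$. Two vertices $u,v$ are \emph{linked} if $uv\in\cl(E)$. A \emph{rigid component} of $G$ is a maximal set $C\subseteq V$ such that $|C|\geq2$ and $G[C]$ is rigid. A \emph{separator} is a union of $M$-components, that is, a set $B\subseteq E$ with $r(B)+r(E\setminus B)=r(E)$. We use the following standard facts freely (see \cite{JJ,Jor}).

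\begin{Fact}\label{std}
\begin{enumerate}
\item For $B\neq\varnothing$, we have $r(B)\leq2|V(B)|-3$, with equality for complete graphs. A circuit has minimum degree at least $3$, and stays rigid after deleting any edge.
\item A rigid graph with at least three vertices is $2$-connected. The union of two rigid graphs with two common vertices is rigid. So is the union of three rigid graphs containing respectively $\{u,v\}$, $\{v,w\}$ and $\{u,w\}$, where $u,v,w$ are distinct.
\item If $|V(B_1)\cap V(B_2)|\leq2$, then $r(B_1\cup B_2)\geq r(B_1)+r(B_2)-1$.
\item Two rigid components share at most one vertex. At least two vertices are pairwise linked if and only if they lie in one rigid component. A vertex linked to two vertices of a rigid component belongs to it.
\item The $M$-components are rigid induced subgraphs, and two of them share at most one vertex.
\end{enumerate}
\end{Fact}

\begin{lem}\label{basic}
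The following assertions hold.
\begin{enumerate}
\item $p(X)+p(Y)\leq p(X\cap Y)+p(X\cup Y)$ for all $X,Y\subseteq V$.
\item $p(V)=d+4$, $p(V\setminus\{z\})=d+2$, and $p(V\setminus\{a,b\})\geq d$.
\item If $X$ is proper, then $p(X)\leq d+1$. Equality holds if and only if $G[\ov X]$ is rigid and $E[\ov X]$ is a separator. In particular, it holds if $\ov X$ is a rigid component or the vertex set of an $M$-component.
\item Let $X\neq\varnothing$. If $|N(X)|\leq1$, then $p(X)\geq2$. If $|N(X)|=2$, then $p(X)\geq0$, and equality implies that $E(X)$ is rigid with vertex set $X\cup N(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion 1 follows from the submodularity of $r$, since $E(X\cup Y)=E(X)\cup E(Y)$ and $E(X\cap Y)\subseteq E(X)\cap E(Y)$. Assertion 2 is a direct computation. Assertion 3 follows from
\[
r(E)\leq r(E(X))+r(E[\ov X])\leq r(E(X))+2|\ov X|-3 .
\]
For Assertion 4, apply Assertion 1 of Fact~\ref{std} to $E(X)$.
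\end{proof}

Put $\val(A)=\max\{0,2|A|-3\}$. A \emph{cover} of $G$ is a family of subsets of $V$, repetitions allowed, such that each edge lies inside a member. It is \emph{nontrivial} if $V$ is not a member. Its \emph{value} is the sum of $\val(A)$ over its members.

\begin{lem}\label{cover}
The graph $G$ is $M$-connected if and only if every nontrivial cover has value at least $2n-2$. A globally rigid graph has no obstacle.
\end{lem}

\begin{proof}
If $G$ is not $M$-connected, the vertex sets of its $M$-components form a nontrivial cover of value $r(E)\leq2n-3$. Conversely, let $G$ be $M$-connected, and hence rigid. Given a nontrivial cover, partition $E$ by assigning each edge to a member containing it. Each part has rank less than $2n-3$, so at least two parts are nonempty. Their ranks therefore sum to at least $r(E)+1=2n-2$.

A $3$-connected graph has no fragment. Let $G$ be $M$-connected and let $X$ be deficient. By Assertion 3 of Lemma~\ref{basic}, $E[\ov X]$ is a nonempty separator. So $E(X)$ is empty, which is impossible.
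\end{proof}

\begin{lem}\label{frag}
Suppose that $G$ is rigid.
\begin{enumerate}
\item If $X$ is an obstacle, then $G-X$ is connected. If $X$ is a fragment, then $|N(X)|=2$ and $V\setminus(X\cup N(X))$ is a fragment.
\item Let $X$ be a fragment. A rigid subgraph meeting both $X$ and $\ov X$ meets $N(X)$. It contains $N(X)$ if it has a vertex outside $X\cup N(X)$, and hence if it has two vertices outside $X$.
\item If $x$ and $y$ lie in different components of $G-\{a,b\}$, then every obstacle containing $a$ contains $x$ or $y$.
\end{enumerate}
\end{lem}

\begin{proof}
If $X$ is deficient, then $G-X$ is rigid by Lemma~\ref{basic}. The rest of the first two assertions follows from the $2$-connectivity of rigid graphs.

Let $Y$ be an obstacle containing $a$ but neither $x$ nor $y$. The graph $G-Y$ is connected, so $b\notin Y$ and $b$ is a cut vertex of $G-Y$. Thus $G-Y$ is not rigid, and $Y$ is a fragment. Let $X$ be the component of $G-\{a,b\}$ containing $x$, and let $X'=V\setminus(X\cup\{a,b\})$. There are paths from $a$ to $x$ inside $X\cup\{a\}$ and from $a$ to $y$ inside $X'\cup\{a\}$. Hence $N(Y)$ has one vertex in $X$ and one in $X'$. Intersect each of $X\cup\{a,b\}$ and $X'\cup\{a,b\}$ with each of $Y\cup N(Y)$ and $\ov Y$. The four sets obtained form a cover, each has at least two vertices, and their sizes sum to $n+4$. Therefore $r(E)\leq2(n+4)-12=2n-4$, a contradiction.
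\end{proof}

\section{Minimal weightings}\label{S3}

For the induction, we have to remember which vertices have already received a new edge. Given $Z\subseteq V$, a weighting $m$ is \emph{$Z$-admissible} if $m(X)\geq p(X)$ for every proper set $X$, and $m(X)\geq1$ for every fragment $X$ disjoint from $Z$. Thus admissible means $\varnothing$-admissible. The \emph{support} of $m$ is denoted by $W$.

A set $X$ is \emph{tight} if it is deficient and $m(X)=p(X)$, or if it is a fragment disjoint from $Z$ and $m(X)=1$. In both cases $m(X)=q(X)\leq d+1$. A tight set that is not deficient is called a \emph{lobe}. By Lemma~\ref{basic}, a lobe $X$ has weight $1$, $|N(X)|=2$, and $E(X)$ is rigid. Clearly,
\begin{equation}\label{ess}
\text{if $m$ is minimal, then every vertex of $W$ lies in a tight set.}
\end{equation}
By Assertion 1 of Lemma~\ref{basic},
\begin{equation}\label{union}
m(X\cup Y)\leq p(X\cup Y)\ \text{ for intersecting deficient tight sets $X,Y$.}
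\end{equation}
Such a union is again deficient and tight, provided that it is proper. The next lemma guarantees this in the situation of Proposition~\ref{P1}.

\begin{lem}\label{proper}
Let $m$ be a minimal admissible weighting with $m(V)\geq2d+3$. If $X$ and $Y$ are tight and $m(X\cup Y)\leq p(X\cup Y)$, then $X\cup Y$ is deficient and tight.
\end{lem}

\begin{proof}
It suffices to show that $X\cup Y$ is proper. Its weight is at most $2d+2$, so it is not $V$. Suppose $X\cup Y=V\setminus\{z\}$. Then $m(V\setminus\{z\})\leq d+2$, while $m(z)\leq d+1$ by (\ref{ess}). Hence both are equalities. Let $U$ be a tight set containing $z$. Then $U\cap W=\{z\}$.

First suppose $d\geq1$. Then $U$ is deficient with $p(U)=d+1$, so $C=\ov U$ induces a rigid graph, and $m(C)=d+2$. We may assume $m(X)\geq2$, so that $X$ is deficient. If $X$ met $U$, then (\ref{union}) would give $p(X\cup U)\geq d+3$. This would force $X\cup U=V$, which is too heavy for a union of two tight sets. Thus $X\subseteq C$, and $X\neq C$ by weight. Observe that
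\begin{equation}\label{inC}
r(E(X')\cap E[C])\geq2|X'|\quad\text{if $X'\subseteq C$ and $|C\setminus X'|\geq2$.}
\end{equation}
Since $p(X)\geq2$, it follows that $X=C\setminus\{a\}$ for some $a$. Now $E[C]\subseteq E(X)$ has rank $2|X|-1$. Hence $m(X)=p(X)=2$, $m(a)=d$, and no edge joins $X$ to $U$. If $U\neq\{z\}$, then $U\setminus\{z\}$ is a fragment of weight $0$. So $U=\{z\}$. As $p(\{z\})=d+1$, either $d=2$ and $z$ is isolated, or $d=1$ and $a$ is the only neighbour of $z$. Note that $a\in Y\subseteq C$.

If $m(Y)\geq2$, the same argument gives $Y=C\setminus\{b\}$, $m(b)=d$, and no edge from $Y$ to $z$. Thus $d=2$ and $m(a)+m(b)=m(C)$. If $m(Y)=1$, then $d=1$ and $az\in E$. In this case $|C\setminus Y|\geq2$ is impossible, since $p(Y)\leq0$ by (\ref{inC}) and the edge $az$, while $N(Y)$ would contain $z$ and two vertices of $C$. So again $Y=C\setminus\{b\}$ and $m(a)+m(b)=m(C)$. In both cases $C\setminus\{a,b\}$ is a fragment of weight $0$, a contradiction.

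Second suppose $d=0$. Then $W=\{x,y,z\}$ with $x\in X$ and $y\in Y$, and each of $X,Y,U$ contains exactly one vertex of $W$. The connected graph $G-Y$ contains $x$ and $z$, and its vertices lie in $X\cup\{z\}$. Hence $z\in N(X)$. If $X$ were a fragment, the fragment $V\setminus(X\cup N(X))$ would contain $y$, and $U$ would contradict Assertion 3 of Lemma~\ref{frag}. So $X$ is deficient. Likewise, $z\in N(Y)$ and $Y$ is deficient. The sets $\ov X$ and $\ov Y$ thus induce rigid graphs whose only common vertex is $z$.

If $U$ is a fragment, both $\ov X$ and $\ov Y$ meet $N(U)$, so neither contains it. By Assertion 2 of Lemma~\ref{frag}, $N(U)=\{x,y\}$. Then $V\setminus(U\cup N(U))$ is a fragment of weight $0$. Therefore $U$ is deficient.

We have $p(X\cup U)\geq2$. Indeed, this follows from (\ref{union}) if $X$ meets $U$, and otherwise from the fact that $E(X)$ and $E(U)$ share an edge. So $X\cup U$ is not proper, that is, $\ov X\cap\ov U=\{y\}$. Similarly $\ov Y\cap\ov U=\{x\}$. Put $A=\ov X\cup\ov Y\cup\ov U$. The disjoint separators $E[\ov X]$, $E[\ov Y]$, $E[\ov U]$ have total rank $2|A|-3$, so the remaining edges have rank $2|\ov A|$. As $\ov A$ has weight $0$, it is not deficient. Hence $A=V$, and there are no remaining edges. Since $n\geq4$, one of $\ov X\setminus W$, $\ov Y\setminus W$, $\ov U\setminus W$ is nonempty. It is a fragment of weight $0$, a contradiction.
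\end{proof}

\section{Saving two units of weight}\label{S4}

Throughout this section, $m$ is a minimal $Z$-admissible weighting with support $W$. We write $m-u$ for the weighting obtained by lowering $m(u)$ by one. A fragment of $G+uv$ disjoint from $Z\cup\{u,v\}$ is a fragment of $G$, and its weight is not affected by changes at $u$ and $v$. So only the inequalities involving $p$ need to be checked below.

\begin{lem}\label{flex}
Suppose $d\geq1$, $t\geq d+1$ and $m(V)\leq2t$. There are unlinked vertices $u,v$ such that $G+uv$ has a $(Z\cup\{u,v\})$-admissible weighting of total weight at most $2t-2$.
\end{lem}

\begin{proof}
By Assertion 2 of Lemma~\ref{basic}, $|W|\geq3$. By Assertion 3, the complement of a rigid component has weight at least $d+1$. Hence
\begin{equation}\label{unl}
\text{the vertices of $W$ are not pairwise linked.}
\end{equation}
Adding an unlinked pair $uv$ lowers $p(X)$ by one for every $X$ meeting $\{u,v\}$. If $m(V)<2t$, we may therefore take any unlinked $u,v\in W$ and the weighting $m-u$. So assume $m(V)=2t$. Call two vertices of $W$ \emph{blocked} if they lie in a common tight set. Such a set is deficient. If $u,v\in W$ are neither linked nor blocked, then $m-u-v$ is as required. Suppose, for a contradiction, that any two vertices of $W$ are linked or blocked.

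Every tight set has weight at most $t$. We will use the following statement.
\begin{equation}\label{half}
\begin{gathered}
\text{If $X$ is tight and $m(X)=t$, then $W\setminus X=W\cap C$}\\
\text{for some rigid component $C$.}
\end{gathered}
\end{equation}
Indeed, $p(X)=t=d+1$, so $\ov X$ lies in a rigid component $C$, and $m(\ov C)\geq d+1=m(X)$.

First suppose $m(V\setminus\{z\})\geq d+3$ for every $z$. Consider two deficient tight sets sharing a vertex of $W$. Their union has weight less than $2t$, so it is not $V$. By (\ref{union}) and Assertion 2 of Lemma~\ref{basic}, it is proper, and hence tight. Thus being equal or blocked is an equivalence relation on $W$. By (\ref{ess}), each class is the trace on $W$ of a tight set. There are at least two classes, and vertices of different classes are linked. If there are exactly two, each has weight $t$, and (\ref{half}) contradicts (\ref{unl}). If there are more, then $\cl(E)$ contains a complete multipartite graph on $W$ with at least three parts. This graph is rigid, which again contradicts (\ref{unl}).

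Second suppose $m(V\setminus\{z\})\leq d+2$ for some $z$. Then $m(z)\geq t-1$. We claim that
\begin{equation}\label{hub}
\text{some $y$ with $m(y)\geq t-1$ is linked to all other vertices of $W$.}
\end{equation}
We may assume that $z$ is not linked to some $v\in W$. Then $z,v$ are blocked, so $m(z)=t-1$ and $m(v)=1$. By (\ref{half}), $W\setminus\{z,v\}=W\cap C$ for a rigid component $C$. If this set is a single vertex $y$, then $m(y)=t$. So $y$ is blocked with no vertex, and (\ref{hub}) holds. Otherwise $z$ is not linked to some $v'\in W\cap C$. In the same way, $m(v')=1$ and $W\setminus\{z,v'\}=W\cap C'$ for a rigid component $C'\neq C$. Hence $W\setminus\{z,v,v'\}$ is a single vertex $y$, of weight $t-1$, linked to $v$ and $v'$. If $y$ were not linked to $z$, a third use of (\ref{half}) would show that $v$ is linked to $v'$. Since $v',y\in C$, this would put $v$ in $C$. This proves (\ref{hub}).

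Let $Y$ be a tight set containing $y$. Suppose $m(Y)=t$, and let $C$ be given by (\ref{half}). As $y\notin C$, the set $W\cap C$ is a single vertex $y'$, of weight $t$. Then $|W|=3$, and both $y$ and $y'$ are linked to all other vertices of $W$. This contradicts (\ref{unl}).

Hence $m(Y)=t-1$ and $Y\cap W=\{y\}$. The set $W\setminus\{y\}$ has weight $t+1$ and contains an unlinked pair. This pair is blocked, so $|W\setminus\{y\}|\geq3$. Each $x\in W\setminus\{y\}$ lies with $y$ in a rigid component $C_x$, and these components are not all equal. We can therefore choose distinct $u,v,w\in W\setminus\{y\}$ with $C_w\notin\{C_u,C_v\}$. If $Y$ were a lobe, all edges at $y$ would lie in the rigid set $E(Y)$, and $y$ would belong to only one rigid component. So $Y$ is deficient.

Put $G^+=G+K(\ov Y)$. The rigid component of $G^+$ containing $\ov Y$ contains $y$, and hence all of $W$. Its complement has weight $0$, so it is not deficient, and by Lemma~\ref{basic} it is empty. Thus $G^+$ is rigid. The set $E[C_u]\cup E[C_v]\cup E[C_w]\cup\{uv,uw\}$ is rigid, so it forms a circuit with $vw$. This circuit passes through $y$, since otherwise $w$ would be a cut vertex of it or have degree at most $2$ in it. It therefore meets both $E(Y)$ and $K(\ov Y)$, which partition the edges of $G^+$. Consequently
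\[
2n-3\leq r(E(Y))+(2|\ov Y|-3)-1 .
\]
This means $p(Y)\leq0$, a contradiction.
\end{proof}

When $G$ is rigid, tight sets have weight $1$, so $m(V)=|W|$ by (\ref{ess}). Fix a base $B$ of $E$. For a pair $uv$, let $\Gamma$ be the minimal subset of $B$ whose closure contains $uv$. Let $T_{uv}$ be the union of the $M$-components meeting $\Gamma$. By Fact~\ref{std}, $\Gamma$ and $T_{uv}$ are rigid, and $u,v\in V(T_{uv})$. Moreover,
\begin{equation}\label{T}
\text{every separator whose closure contains $uv$ contains $T_{uv}$.}
\end{equation}
In particular, (\ref{T}) applies to every rigid separator having $u$ and $v$ among its vertices.

\begin{lem}\label{rig}
Suppose $d=0$ and $|W|\geq4$. There are distinct $u,v\in W$ such that $m-u-v$ is a $(Z\cup\{u,v\})$-admissible weighting of $G+uv$.
\end{lem}

\begin{proof}
Denote four vertices of $W$ by $1,2,3,4$, and let $X_i$ be a tight set containing $i$. It contains none of the other three. We first show that $T_{ij}$ and $T_{ik}$ have two common vertices whenever $i,j,k$ are distinct. Suppose, say, that $V(T_{12})\cap V(T_{13})=\{1\}$.

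If $X_1$ is a fragment, Assertion 2 of Lemma~\ref{frag} forces $N(X_1)=\{2,3\}$. Then $\{2,3\}$ separates $1$ from $4$, and $X_2$ contradicts Assertion 3 of that lemma. So $X_1$ is deficient. Put $A=\ov{X_1}$; then $E[A]$ is a rigid separator. If $T_{1j}$ has two vertices in $A$, then (\ref{T}) gives
\begin{equation}\label{TA}
T_{1k}\subseteq T_{1j}\cup E[A]\quad\text{for } k=2,3,4,
\end{equation}
so that $T_{1j}$ contains the edges of $T_{1k}$ at $1$. It follows that $V(T_{12})\cap A=\{2\}$ and $V(T_{13})\cap A=\{3\}$.

The separator $T_{12}\cup T_{13}\cup E[A]$ is rigid, so it contains $T_{14}$. By symmetry, we may assume that $T_{14}$ shares an edge with $T_{12}$. Then $T_{24}\subseteq(T_{12}\cup T_{14})\cap E[A]$, so $T_{14}$ has an edge in $E[A]$. By (\ref{TA}), $T_{12}\subseteq T_{14}$, and hence $2\in V(T_{14})$. If $X_2$ is deficient, this contradicts $T_{14}\subseteq E[\ov{X_2}]$. If $X_2$ is a fragment, then $A$ contains $N(X_2)$ and $T_{12}$ meets $N(X_2)$, which contradicts $V(T_{12})\cap A=\{2\}$.

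We conclude that $T_{jk}\subseteq T_{ij}\cup T_{ik}$ for all distinct $i,j,k$. Hence every $M$-component $D$ defines a partition of $\{1,2,3,4\}$, in which $i$ and $j$ are in different classes exactly when $D\subseteq T_{ij}$. Suppose that $T_{ij}\cap T_{kl}=\varnothing$ whenever $\{i,j,k,l\}=\{1,2,3,4\}$. Then each of these partitions has a class with at least three elements. Let $E_i$ be the union of the $M$-components for which $\{i\}$ is a class. We get $T_{ij}=E_i\cup E_j$ and $r(T_{ij})=r(E_i)+r(E_j)$. Thus $r(T_{12})+r(T_{13})+r(T_{23})$ is even. This is impossible, because a rigid set has odd rank.

So we may assume $T_{12}\cap T_{34}\neq\varnothing$. Take $u=1$ and $v=2$. If $m-u-v$ is not as required, some deficient set $X$ of $G+uv$ misses $W\setminus\{u,v\}$. It is deficient in $G$ as well, so it meets $\{u,v\}$. Since $p(X)=1$ in both graphs, $uv\in\cl(E(X))$. By (\ref{T}), $T_{12}\subseteq E(X)$ and $T_{34}\subseteq E[\ov X]$, a contradiction.
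\end{proof}

\begin{lem}\label{small}
Suppose $d=0$ and $|W|\leq3$. There is a set $F$ such that $W\subseteq V(F)$ and $G+F$ is $M$-connected, with $|F|\leq1$ if $|W|\leq2$, and $|F|\leq2$ otherwise.
\end{lem}

\begin{proof}
If an $M$-component of $G+F$ contains all vertices of $W$, then $G+F$ is $M$-connected. Otherwise the complement of its vertex set would be a deficient set of weight $0$. When $|W|\leq2$, any pair containing $W$ therefore suffices.

Let $W=\{u,v,w\}$. As $V\setminus W$ is not deficient, the three pairs of $K(W)$ are not all coloops of $E$. So we may assume that $uv$ lies in a circuit of $E_1=E\cup\{uv\}$. Let $D$ be the $M$-component of $G+uv$ containing $uv$. If $w\in V(D)$, take $F=\{uv,uw\}$. Otherwise, choose three vertices $s_1,s_2,s_3\in V(D)$. If all pairs $ws_i$ were in $\cl(E_1\setminus D)$, adding them to $D$ would raise its rank by $3$, while adding only one vertex. Hence some $ws_i$ is not in this closure. It lies in a circuit of $E_1\cup\{ws_i\}$ that meets $D$, and we take $F=\{uv,ws_i\}$.
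\end{proof}

\section{Proofs of Propositions \ref{P1}, \ref{P2} and \ref{P3}}\label{S5}

\subsection{Proofs of Propositions \ref{P1} and \ref{P2}}

\begin{proof}[Proof of Proposition~\ref{P1}]
Clearly $\Delta(G)\leq m(V)$. Suppose $m(V)\geq2d+3$. It suffices to cover $W$ by disjoint tight sets, since their demands then sum to $m(V)$.

Let $Y_1,\dots,Y_s$ be the maximal deficient tight sets. They are disjoint by (\ref{union}) and Lemma~\ref{proper}. Let $x_1,\dots,x_k$ be the vertices of $W$ outside them, and let $X_i$ be a lobe containing $x_i$.

Suppose that $X_i$ meets $X_j$, where $i\neq j$. Their intersection has weight $0$, so it is not a fragment and $|N(X_i\cap X_j)|\geq3$. By the submodularity of $|N(\cdot)|$, we get $|N(X_i\cup X_j)|\leq1$. Hence $p(X_i\cup X_j)\geq2=m(X_i\cup X_j)$. By Lemma~\ref{proper}, $x_i$ lies in a deficient tight set, a contradiction. So the $X_i$ are disjoint.

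Now let $X=X_i$, and let $Y$ be any deficient tight set. Suppose that $Y$ meets $N(X)$. The edges of $E(X\cup Y)\setminus E(Y)$ cover at most $|X\setminus Y|+1$ vertices, so their rank is at most $2|X\setminus Y|-1$. Thus $p(X\cup Y)\geq p(Y)+1=m(X\cup Y)$, and Lemma~\ref{proper} gives the same contradiction. So $Y$ misses $N(X)$. If $Y\cap X\neq\varnothing$, this set has weight $0$, whence $r(E(Y\cap X))\geq2|Y\cap X|+1$. By Assertion 3 of Fact~\ref{std},
\[
r(E(Y))\geq r(E(Y\setminus X))+2|Y\cap X| .
\]
Therefore $p(Y\setminus X)\geq p(Y)$, and $Y\setminus X$ is a deficient tight set containing $Y\cap W$. Removing $X_1,\dots,X_k$ in turn from each $Y_j$, and adding the $X_i$ to the family, completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
We prove the following statement by induction on $t$. If $t\geq d+1$ and $m$ is $Z$-admissible with $m(V)\leq2t$, then there is $F$ with $|F|\leq t$ such that $G+F$ is $M$-connected and $Z\cup V(F)$ meets every fragment of $G$.

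We may assume that $m$ is minimal. If $d=0$ and $|W|\leq3$, which includes the case $t=1$, apply Lemma~\ref{small}. Otherwise, Lemma~\ref{flex} or Lemma~\ref{rig} provides a pair $uv$ such that $G+uv$, $Z\cup\{u,v\}$ and $t-1$ satisfy the hypotheses. Add $uv$ to the set given by the induction hypothesis. This suffices, because a fragment of $G$ missing $\{u,v\}$ is a fragment of $G+uv$.
\end{proof}

\subsection{Proof of Proposition \ref{P3}}

Put $H=G+F$. By Theorem~\ref{JJ}, we may assume that $H-S$ is disconnected for some $S=\{a,b\}$. We construct $F'$ of the same size, satisfying the same hypotheses, such that $H'=G+F'$ has a smaller value of $\sum_{|S'|=2}c(H'-S')$ than $H$. Repeating this step proves the proposition.

\medskip\noindent\emph{The exchange.} In each of the following cases, $P_1$ is a component of $H-S$ and $P_2=V\setminus(P_1\cup S)$.
\begin{enumerate}
\item[(a)] Some $f\in F$ meets $S$. If $f=ab$, let $x$ be any vertex outside $S$. Otherwise, write $f=xa$. Let $P_1$ contain $x$, and choose $x'\in P_2$. Put $R=\{f\}$ and $F'=(F\setminus R)\cup\{xx'\}$.
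\item[(b)] No pair of $F$ meets $S$. Since $c(G-S)\leq|F|+1<|F|+c(H-S)$, there is $f=xy\in F$ whose ends are connected in $(G+(F\setminus\{f\}))-S$. Let $P_1$ contain $f$. The fragment $P_2$ meets $V(F)$, so it contains a pair $f'=x'y'\in F$. Put $R=\{f,f'\}$ and $F'=(F\setminus R)\cup\{xx',yy'\}$, with the ends named as specified below.
\end{enumerate}

Let $V_i=P_i\cup S$, $n_i=|V_i|$ and $H_i=H[V_i]+ab$. We have $n_i\geq4$, because $H$ has minimum degree at least $3$. Each $H_i$ is $M$-connected. Indeed, take a nontrivial cover of $H_i$ of value at most $2n_i-3$, and add $P_{3-i}$ to a member containing $S$. This would give a nontrivial cover of $H$ of value at most $2n-3$, contrary to Lemma~\ref{cover}. Hence $H_i$ stays rigid after deleting any edge. In particular, $H[V_i]$ is $2$-connected.

Let $L_i=H[V_i]-R$. Then $L_i+ab$ is rigid, so $d(L_i)\leq1$. A connected graph with $k$ blocks has at least $k-1$ degrees of freedom, and a disconnected graph on at least three vertices has at least two. Thus $L_i$ is either $2$-connected, or connected with a unique cut vertex $c_i$. In the latter case, $L_i-c_i$ has exactly two components, one containing $a$ and the other $b$. In case (a), $L_2$ is $2$-connected. In case (b), $f$ joins the two components of $L_1-c_1$ if $c_1$ exists, and $f'$ joins those of $L_2-c_2$ if $c_2$ exists. We then name the ends so that $x$ is in the component of $a$, and $x'$ is in the component of $b$.

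\medskip\noindent\emph{No new cut appears.} Let $|S'|=2$. We show that the ends of each pair of $R$ disjoint from $S'$ are connected in $H'-S'$.

If $S'=S$, this is vacuous in case (a). In case (b), it follows from the choice of $f$ and the edges $xx',yy'$.

Suppose that $S'$ meets both $P_1$ and $P_2$. Every component of $L_i-S'$ contains $a$ or $b$. So $H'-S'$ is connected if one of the graphs $L_i-S'$ is. Otherwise we are in case (b) with $S'=\{c_1,c_2\}$, and the edge $xx'$ makes $H'-S'$ connected.

Finally, suppose $S\neq S'\subseteq V_i$. Then $L_{3-i}-S'$ is connected. Each end in question lies in this graph or is joined to it by a new edge. This proves the assertion.

It follows that every component of $H'-S'$ is a union of components of $H-S'$. Thus $c(H'-S')\leq c(H-S')$, and the inequality is strict for $S'=S$ because of $xx'$. Moreover, every fragment of $H'$ is a fragment of $H$.

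\medskip\noindent\emph{Fragments are still met.} We have $V(F)\setminus S\subseteq V(F')$, so it suffices to consider a fragment $X$ of $H$ that meets $S$. The cut $N_H(X)$ cannot meet both $P_1$ and $P_2$, since both graphs $H[V_i]$ are $2$-connected. So it misses some component $Q$ of $H-S$. Both $a$ and $b$ have neighbours in $Q$, whence $Q\subseteq X$. The fragment $Q$ meets $V(F)\setminus S$, so $X$ meets $V(F')$.

\medskip\noindent\emph{The graph $H'$ is $M$-connected.} Suppose not, and let $\mathcal A$ be the family of vertex sets of its $M$-components. It is a nontrivial cover of value at most $2n-3$, and at most one member $A_0$ contains $S$. Form a cover $\mathcal A_i$ of $H_i$ from the sets $A\cap V_i$, $A\in\mathcal A$, by adding the edges of $H_i$ that remain uncovered. These edges belong to $R\cup\{ab\}$.

Call a member of $\mathcal A$ \emph{crossing} if it meets both $P_1$ and $P_2$. The difference
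\[
\val(A\cap V_1)+\val(A\cap V_2)-\val(A)
\]
equals $1$ for $A_0$, is at most $-1$ for any other crossing member, and is $0$ otherwise. Let $k$ be the number of crossing members other than $A_0$. Let $\rho$ be the number of pairs of $R\setminus\{ab\}$ lying in no member. Put $\varepsilon=1$ if $A_0$ exists, and $\varepsilon=2$ otherwise, in which case $ab$ is added to both covers. The total value $\sigma$ of $\mathcal A_1$ and $\mathcal A_2$ satisfies
\[
\sigma\leq2n-3+\varepsilon-k+\rho ,
\]
and $\varepsilon-k$ is at most $2$ minus the number of crossing members.

Each new edge lies in a crossing member. In case (a), $\rho\leq1$. In case (b), either $xx'$ and $yy'$ lie in different members and $\rho\leq2$, or they lie in the same member and $\rho=0$. Hence $\sigma\leq2n-1$. Since $(2n_1-2)+(2n_2-2)=2n$, Lemma~\ref{cover} shows that one of the two covers is trivial. That is, $A_0$ exists and contains some $V_i$. Put $j=3-i$.

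Now $\rho\leq1$. If $\rho=1$, the uncovered pair has an end in $P_j\setminus A_0$ that is incident with a new edge, so $k\geq1$. Thus $\sigma\leq2n-2$, and $\mathcal A_j$ has value at most
\[
2n-2-(2n_i-3)=2n_j-3 .
\]
So $\mathcal A_j$ is trivial as well. Then $A_0=V$, a contradiction. \qed

\subsection{Running time}\label{algo}

The rank $r$ is computable in polynomial time (see \cite{Jor}), and so are $d$ and $\beta(G)$. We can test $Z$-admissibility as follows. For all distinct $x,a,b$, minimize the submodular function $m-p$ over the sets $X$ with $x\in X\subseteq V\setminus\{a,b\}$ \cite{GLS}. Then inspect the components of each disconnected graph $G-S$ with $|S|=2$.

The constant weighting $3$ is admissible, and lowering values greedily produces a minimal one. This gives $t$. Each step in the proof of Proposition~\ref{P2} can be found by trying all pairs $uv$ with the weightings $m-u$ and $m-u-v$. The final one or two pairs can be found by exhaustive search. The exchange in the proof of Proposition~\ref{P3} is explicit and is performed at most $n^3$ times. The whole procedure thus takes deterministic polynomial time.

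\section{Minimal obstacles and anchor sets}\label{S6}

We need three direct consequences of the definition of global rigidity, and a result of Jord\'an and Vill\'anyi.

\begin{Fact}\label{glue}
\begin{enumerate}
\item The union of two globally rigid graphs with three common vertices is globally rigid.
\item Adding an edge between two vertices of a globally rigid subgraph does not change whether a graph is globally rigid.
\item Deleting a set $X$ of vertices and making $N(X)$ a clique preserves global rigidity.
\end{enumerate}
\end{Fact}

\begin{thm}[\cite{JV1}; see also {\cite[Section 3]{JV2}}]\label{JV}
Let $H[A]$ be a rigid subgraph of a graph $H$. Suppose that $u,v\in A$ are joined by a path with no inner vertex in $A$. If $H+uv$ is globally rigid, then so is $H$.
\end{thm}

\begin{lem}\label{transv}
A set $P\subseteq V$ with $|P|\geq3$ is an anchor set if and only if it meets every obstacle.
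\end{lem}

\begin{proof}
An obstacle missing $P$ remains an obstacle of $G+K(P)$. Conversely, suppose that $P$ meets every obstacle. Let $H$ be obtained from $G+K(P)$ by joining a new vertex to all of $P$, and let $Q$ be the resulting clique. If $H-S$ is disconnected with $|S|\leq2$, a component missing $Q$ is a fragment of $G$. If the $M$-component of $H$ containing $K(Q)$ is not spanning, the vertices outside it form a deficient set of $G$. Both are impossible, so $H$ is globally rigid. Assertion 3 of Fact~\ref{glue} completes the proof.
\end{proof}

The next lemma eliminates the obstacles that are minimal under inclusion and are not deficient. Such an obstacle $L$ is a fragment with $|L|\geq2$ and $|N(L)|=2$, and $E(L)$ is rigid.

\begin{lem}\label{shrink}
Let $L$ be a minimal obstacle that is not deficient, let $N(L)=\{a,b\}$, and let $x\in L$. Put $G'=(G-(L\setminus\{x\}))+\{xa,xb,ab\}$. Every smallest anchor set of $G'$ is a smallest anchor set of $G$.
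\end{lem}

\begin{proof}
Put $A=L\cup\{a,b\}$ and $H_L=G[A]+ab$. If the $M$-component of $H_L$ containing $ab$ did not span $A$, the vertices outside it would form a deficient subset of $L$. If $H_L-S$ were disconnected with $|S|\leq2$, a component missing $\{a,b\}$ would be a fragment of $G$ strictly contained in $L$. Hence $H_L$ is globally rigid.

Let $P'$ be an anchor set of $G'$. It contains $x$, which has degree $2$ in $G'$. Put $H'=G'+K(P')$ and $H=G+K(P')$. By Fact~\ref{glue}, $H'\cup H_L$ is globally rigid, and hence so is $H+ab$. The $3$-connected graph $H'$ has a path from $a$ to $b$ avoiding the vertex $x$ and the edge $ab$. This is a path of $H$ with no inner vertex in $A$. By Theorem~\ref{JV}, $P'$ is an anchor set of $G$.

It remains to turn an anchor set $P$ of $G$ into an anchor set of $G'$ that is no larger. The set $P$ meets $L$. Up to isomorphism, $G'$ does not depend on $x$, so we may assume $x\in P$. If $P\cap L=\{x\}$, then $P$ is an anchor set of $G'$ by Assertion 3 of Fact~\ref{glue}. In any case, the same assertion shows that $P^+=(P\setminus L)\cup\{x,a,b\}$ is one. This suffices unless $P\cap A$ consists of exactly two vertices of $L$.

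In that case some edge of $G$ leaves $A$, since otherwise these two vertices would disconnect $G+K(P)$. Say $b$ has a neighbour outside $A$. The component of $G-\{a,b\}$ containing this neighbour is a fragment, so it meets $P$. Hence there is a path from $b$ to some $w\in P\setminus A$ with no inner vertex in $A\cup P$. Put $P'=P^+\setminus\{b\}$ and $H'=G'+K(P')$, so that $|P'|=|P|$. The set $P^+$ induces a rigid subgraph of $H'$. It induces a globally rigid subgraph of $H'+bw$, where $b$ is adjacent to $x,a,w$. As $G'+K(P^+)$ is globally rigid, so is $H'+bw$. By Theorem~\ref{JV}, $P'$ is an anchor set of $G'$.
\end{proof}

The remaining step is a reduction to matroid parity, an idea used for $M$-connectivity in \cite{FJ}. It relies on Lov\'asz's theorem on Dilworth truncation \cite{Lov1,LY}: if $(U_v)_{v\in X}$ are nonzero subspaces and $h$ is a generic linear form, then
\begin{equation}\label{dil}
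\dim\sum_{v\in X}(U_v\cap\ker h)=\min\sum_{i}\Bigl(\dim\sum_{v\in X_i}U_v-1\Bigr),
\end{equation}
where the minimum is over the partitions of $X$ into nonempty sets $X_i$.

\begin{proof}[Proof of Theorem~\ref{anchors}]
Consider the components of the disconnected graphs $G-S$ with $|S|=2$. Submodular minimization tells us which of them contain no deficient set. If there is one, a smallest such component is a minimal obstacle, and we apply Lemma~\ref{shrink}. The new graph has fewer vertices, and still at least four. After at most $n$ steps, every fragment contains a deficient set.

Call $Y\subseteq V$ \emph{free} if $r(E(X))\geq2|X|+1$ for every nonempty $X\subseteq Y$. By Lemma~\ref{transv}, the anchor sets are now the complements of the free sets of size at most $n-3$. Subsets of free sets are free, so it suffices to find a largest free set. Isolated vertices lie in no free set and can be ignored.

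Let $U_v$ be the span of the vectors representing the edges at $v$ in the rigidity matroid. Attach to $v$ two generic vectors of $U_v\cap\ker h$. Each can be written as $h(w_2)w_1-h(w_1)w_2$, where $w_1,w_2$ are combinations of these edge vectors with new indeterminate coefficients. By Rado's theorem \cite{Rado}, the $2|Y|$ vectors attached to $Y$ are independent if and only if the left-hand side of (\ref{dil}) is at least $2|X|$ for all $X\subseteq Y$. By (\ref{dil}), this holds if and only if $Y$ is free.

The entries of these vectors are integer polynomials of degree at most $5$ in the coordinates of the realization, the coefficients of $h$, and the new indeterminates. Replace all indeterminates by independent uniform elements of $\{1,\dots,20n\}$. Then solve the resulting linear matroid parity problem in polynomial time \cite{Lov2}. The set returned is always free, since substitution cannot create independence. A fixed largest free set is certified by a nonzero minor of degree at most $10n$. By the Schwartz--Zippel lemma, this minor stays nonzero with probability at least $1/2$, and in that event the set returned is a largest free set.
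\end{proof}

\end{document}
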